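# Finiteness of D-brane Gauge Theory on the Noncommutative Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $2+1$-dimensional noncommutative gauge theory which Douglas and Hull obtained from D0-branes needs no ultraviolet counterterms at any order of perturbation theory, for every real value of the deformation parameter $\theta$. At each order its correlation functions are bounded uniformly in $\theta$ and are Hölder continuous with every exponent below $1/2$, and the same holds with 2, 4 or 8 supercharges in place of 16. It follows that large-rank gauge theories with 't Hooft flux converge to the noncommutative theory order by order, at an explicit rate.

&nbsp;

A familiar argument says that noncommutativity cannot make a field theory worse in the ultraviolet, because it only inserts phases into Feynman graphs.

On a torus this argument is unsafe. The one-loop self-energy of a non-supersymmetric gauge theory on $\mathbb R\times T^2_\theta$ contains the sum [1]

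$$\sum_{\vec k\in\mathbb Z^2\setminus0}\frac{e^{2\pi i\theta\,\vec k\wedge\vec p}}{|\vec k|}=\frac1{\|\theta\vec p\|}+O(1),\tag{1}$$

defined by analytic continuation, where $\|\cdot\|$ is the distance to $\mathbb Z^2$ and $\theta\vec p\notin\mathbb Z^2$. Every rational $\theta$ is a singular point for some $\vec p$. For a Liouville number $\theta$, the sum is not even polynomially bounded in $\vec p$, so power counting gives no control over larger graphs containing it.

Douglas and Hull [2] showed that D0-branes on a small two-torus with a $B$-field are described by maximally supersymmetric gauge theory on $\mathbb R\times T^2_\theta$, with $\theta=B$. They left open whether this theory is renormalizable once it is separated from string theory, since its nonlocality might defeat the usual arguments. We will show that it is finite to all orders, with no arithmetic condition on $\theta$. The method is to cancel every divergence in the integrand, making no use of the oscillation of the phases.

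Consider $N\times N$ matrices over the algebra $U_{\vec k}U_{\vec l}=e^{i\pi\theta\vec k\wedge\vec l}U_{\vec k+\vec l}$, with $\vec k,\vec l\in\mathbb Z^2$. We take minimal super Yang–Mills theory in $D=3,4,6$ or $10$ dimensions, reduced to the first three. The D-brane theory is $D=10$. In Euclidean Feynman gauge the action is

$$S=\frac1{g^2}\int dt\,\Big[\tfrac14F_{MN}\cdot F_{MN}+\tfrac12\psi\cdot\sigma^M\nabla_M\psi+\tfrac12(\partial_MA_M)^2+\partial_M\bar c\cdot\nabla_Mc\Big],\tag{2}$$

where the dot is the trace form. Momenta are $k=(\omega,\vec k)$, and $k^2$ is computed in any fixed flat metric. The Feynman rules are the ordinary ones with structure constants

$$f^{abc}(\vec k,\vec l)=2\,{\rm Im}\big(e^{i\pi\theta\vec k\wedge\vec l}\,{\rm tr}\,\tau^a\tau^b\tau^c\big),\tag{3}$$

where $\tau^a$ is an orthonormal Hermitian basis. These are real, bounded, totally antisymmetric and even under reversal of all momenta, and they obey the Jacobi identity.

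For $N=1$ we have $f=2\sin(\pi\theta\vec k\wedge\vec l)$. The mode $\vec k=0$ decouples and we drop it, so no infrared regulator is needed. For $N>1$ the zero modes interact, and we replace $k^2$ by $k^2+\mu^2$ in the denominators of the propagators. Throughout, either $\mu>0$, or $\mu=0$ and $N=1$.

Let $\mathcal G_L(\theta;p)$ be the $L$-loop coefficient, $L\ge1$, of a connected correlation function of the fields and their BRST variations, with the momentum-conserving delta function removed. We define it by dimensional reduction in $d$ dimensions, as specified below, starting from very negative ${\rm Re}\,d$ where each graph converges absolutely.

*Our result is that, for every real $\theta$, $\mathcal G_L$ extends holomorphically to ${\rm Re}\,d<3+1/L$. At $d=3$ it is given by absolutely convergent sums and integrals, and for every $0<\alpha<1/2$,*

$$|\mathcal G_L(\theta;p)|\le C(1+|p|)^\rho,\qquad|\mathcal G_L(\theta;p)-\mathcal G_L(\theta';p)|\le C_\alpha(1+|p|)^\rho\,|\theta-\theta'|^\alpha,\tag{4}$$

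*with $C,C_\alpha,\rho$ independent of $\theta,\theta'$ and $p$. For $\mu=0$ these functions satisfy the Slavnov–Taylor identities.*

We first specify the regulator [3,4]. Add $\hat D$ components to $A_M$, and let the loop momenta have continuous components $\hat\ell$ in $d-3$ of the new directions. External momenta and polarizations have no new components. For large integer dimensions, the numerators are polynomials in $\hat D$, in the three-dimensional momenta, and in the products $\hat\ell_i\cdot\hat\ell_j$. We set $\hat D=0$ in these polynomials, so any multiple of $\hat D$ vanishes. We write $D'=D+\hat D$.

The $\hat\ell$ integrals are defined using Schwinger parameters. The integral of $\exp(-\sum\mathcal A_{ij}\hat\ell_i\cdot\hat\ell_j)$ is $(\det\mathcal A)^{-(d-3)/2}$, and numerators are generated by differentiation. This operation is linear, respects relabellings of the loop momenta, and allows a denominator to be cancelled against the numerator. It gives zero when some loop momentum appears in no denominator [5]. At $d=3$ it sets $\hat\ell=0$.

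Spinor lines are evaluated in the Clifford algebra of $D'$ dimensions, with ${\rm tr}\,1=2(D-2)$. On open lines we keep the component containing no new generators $\hat\gamma$. For $D=3,4$ this reproduces the physical traces.

For $D=6,10$ it averages closed loops over the two chiralities, and we must restore their difference. Let $\gamma^1,\dots,\gamma^{D-1}$ be irreducible, and define two covariant Weyl operators by

$$\sigma^M=\gamma^M\ \ (M<D),\qquad\sigma^D=\pm i,\qquad\hat\sigma=\gamma^{D-1}\otimes\hat\gamma,$$

with traces of odd products of $\hat\gamma$ equal to zero. To each closed loop we add half the difference of the loops computed with the two signs. The result is gauge invariant, and it is the physical Weyl loop when the new dimensions are absent.

The added term contains an odd number of factors $\sigma^D$, and hence an odd number of $\gamma$'s. Such a trace vanishes unless each $\gamma^M$ occurs an odd number of times. The term is therefore odd under reflection of each of the $D$ physical axes, and a subgraph with only $A$ legs and one such loop needs at least $D-3\ge3$ scalar legs. It is thus absent from the one- and two-loop $AA$ self-energies. It is also absent from the $AAA$ triangle at zero external momenta, where it would be a pseudoscalar built from one spacetime vector. These are the only subgraphs whose traces we will evaluate.

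Next we make all vertices cubic, replacing $\frac14[A_M,A_N]^2$ by $\frac14\chi_{MN}^2+\frac i2\chi_{MN}\cdot[A_M,A_N]$. A trivalent graph $\Gamma$ then has integrand $h_\Gamma I_\Gamma$. The colour factor $h_\Gamma$ is a product of the constants (3), summed over $U(N)$ indices. The kinematic factor $I_\Gamma$, *summed over all species of fields on the internal lines*, is a rational function independent of $\theta$.

Tadpoles vanish. If cutting one line isolates a piece with no external legs, the colour factor of that piece is a $U(N)$-invariant vector at zero momentum. Such a vector is central and is annihilated by $f$.

We will need a version of Weinberg's theorem [6] for lattice sums in complex dimension. Consider

$$X(d)=\sum_{\vec\ell_1,\dots,\vec\ell_L}h(\vec\ell)\int\prod_id\omega_i\,d^{d-3}\hat\ell_i\;R,\qquad R=\frac{P}{\prod_e(q_e^2+\mu^2)}.\tag{5}$$

Here $P$ is a polynomial, the $q_e$ are integer combinations of loop and external momenta, and $|h|\le(1+|\vec\ell|)^s$ with $s\ge0$. If $\mu=0$, we assume that $h$ vanishes whenever some $\vec q_e=0$, and those terms are omitted.

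For a subspace $W\subset\mathbb R^L$, let $\deg_WR$ be the degree in $\lambda$ of $R(\ell+\lambda w)$. Here $\ell$, $p$ and $w$ are generic, subject to each Cartesian component of $(w_1,\dots,w_L)$ lying in $W$. We claim that (5) converges absolutely and is holomorphic wherever

$$\deg_WR+{\rm Re}\,d\,\dim W+s<0\qquad\text{for all }W\ne0,\tag{6}$$

with a bound polynomial in $p$ and independent of $h$.

To prove this, introduce Schwinger parameters $t_e$ for the lines that depend on $\ell$, and fix their ordering, as in [7]. We may assume that these lines span the loop momenta. Going through them by decreasing $t_e$, keep each $q_e$ which is independent of those already kept. This gives coordinates $y_1,\dots,y_L$, with $\vec y_j\in\mathbb Z^2$ and parameters $\beta_1\ge\dots\ge\beta_L$. If $j(e)$ is the largest $j$ for which $y_j$ occurs in $q_e$, then $t_e\le\beta_{j(e)}$.

In these coordinates ${\rm diag}\,\beta\le\mathcal A\le C\,{\rm diag}\,\beta$. Hence $\det\mathcal A$ is comparable to $\prod\beta_j$, and $|\mathcal A^{-1}_{ij}|\le(\beta_i\beta_j)^{-1/2}$. In the frequency integrals and lattice sums we keep only the Gaussians of the $y_j$. Since $\mu>0$ or $\vec y_1\ne0$, we can also extract a factor $e^{-\kappa\beta_1}$ with $\kappa>0$.

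Expand $P$ into monomials, of degree $r_j$ in $y_j$, with coefficients polynomial in $p$. Integrate each remaining $t_e$ up to $\beta_{j(e)}$. For $s=0$ a monomial contributes at most

$$C\int_{\beta_1\ge\dots\ge\beta_L>0}e^{-\kappa\beta_1}(1+\beta_1)^C\prod_j\beta_j^{\,\nu_j-(r_j+{\rm Re}\,d)/2}\,\frac{d\beta_j}{\beta_j},\tag{7}$$

where $\nu_j$ counts the lines with $j(e)=j$. This converges if $\sum_{i\ge j}(r_i-2\nu_i+{\rm Re}\,d)<0$ for every $j$. On the subspace $W_j$ along which $y_1,\dots,y_{j-1}$ are constant, we have $\deg_{W_j}R\ge\sum_{i\ge j}(r_i-2\nu_i)$. So (6) gives convergence, locally uniformly in $d$. For $s>0$, the inequality $(1+|\vec\ell|)^s\le C(1+|p|)^s(1+\sum_j|\vec y_j|^s)$ raises at most one $r_j$ by $s$. The claim follows.

In particular every graph converges for sufficiently negative ${\rm Re}\,d$, and there we may regroup terms freely. Our aim is to write $\mathcal G_L$ as a finite sum of expressions (5), each with the colour factor of a graph and with

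$$\deg_WR+3\dim W\le-1\qquad\text{for all }W\ne0.\tag{8}$$

Let us see where (8) can fail for a single graph. Regard $\partial_M\bar c$ as a field, absorbing its derivative into the ghost propagator. Assign weight $\delta=1$ to $A$ and $c$, weight $\frac32$ to $\psi$ and the source of its BRST variation, and weight $2$ to $\chi$, $\partial\bar c$ and the sources of the variations of $A$ and $c$. A propagator then has degree $\delta+\delta'-4$, and a vertex has degree $4-\sum\delta$.

Given $W$, consider the lines whose momenta vary along it. By momentum conservation they form a subgraph with no bridges. If its connected components $\gamma$ have $L_\gamma$ loops, then $\dim W\le\sum L_\gamma$. Fix the species on all other lines. The left side of (8) is then at most $\sum_\gamma\Omega(\gamma)$, where

$$\Omega(\gamma)=\deg_WI_\gamma+3L_\gamma\le4-L_\gamma-\sum_{\text{legs of }\gamma}\delta.\tag{9}$$

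Each component has at least two legs, since there are no tadpoles. By conservation of ghost number and spinor parity, the right side is at most $-1$ except in four cases:

- a one-loop bubble with legs $AA$, where it is $1$;
- a one-loop bubble with legs of total weight three, where it is $0$;
- a triangle with legs $AAA$, where it is $0$;
- a two-loop self-energy with legs $AA$, where it is $0$.

The leading terms of the $AA$ and $AAA$ subgraphs are their kinematic factors at zero external momenta and $\mu=0$. We set these momenta to zero only in the kinematic factor, never in the colour factor.

Summing all insertions of zero-momentum $A$ legs with polarization $\eta$ on a line gives the propagator in a constant commuting background $a$, with ${\rm ad}\,a_M=i\eta_M$. Shift $\chi_{MN}$ by $-i([a_M,A_N]-[a_N,a_M]_{\,a_M\to A_M})$, that is, by $-i([a_M,A_N]+[A_M,a_N])$. This has unit determinant and removes the mixing of $\chi$ with $A$. It replaces $k$ by $K=k+\eta$ everywhere except in the gauge-fixing term and in $\partial\bar c$. With $T=K^2-KK^T$, the ghost and gauge propagators become

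$$n=\frac{k}{k\cdot K},\qquad G=(T+kk^T)^{-1}=\frac{(1-Kn^T)(1-nK^T)}{K^2}+\frac{KK^T}{(k\cdot K)^2}.\tag{10}$$

We use these as power series in $\eta$.

Since $\det(T+kk^T)=(K^2)^{D'-2}(k\cdot K)^2$, the generating function of the one-loop polygons is

$$\tfrac12\log\det(T+kk^T)-\log(k\cdot K)-\tfrac12(D-2)\log K^2=\tfrac12\hat D\log K^2=0.\tag{11}$$

The leading terms of the $AA$ bubble and the triangle therefore vanish for equal polarizations. The first is symmetric in its polarizations by cyclicity. The second is a combination of the terms $(\epsilon_i\cdot\epsilon_j)(\epsilon_l\cdot k)$ and $\prod_i(\epsilon_i\cdot k)$, so cyclicity makes it totally symmetric too. Both therefore vanish for all polarizations. This gives $\Omega\le-1$ for the triangle.

For any bubble, write the kinematic factor over the denominator $(k^2+\mu^2)((p-k)^2+\mu^2)$. Exchanging the two lines is a symmetry which reverses the orientation of both vertices, so the numerator is even in $z=k-p/2$. For legs of total weight three it has degree at most one in $z$, and so is independent of $z$. For legs $AA$ it is homogeneous of degree two in $(z,p,\mu)$, and its $z^2$ terms vanish by (11), so it is again independent of $z$. In both cases $\Omega\le3-4=-1$.

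The two-loop self-energy requires a cancellation between different graphs. Call any bridgeless connected subgraph with two loops and two legs a *block*. A block consists of two vertices joined by three lines, with one leg attached to line $i$ and the other to line $j$.

Cut the three lines between the legs, and call the cut momenta $q_1+q_2+q_3=p$. Orient all leg attachments in the same sense along the lines. The left half is a tree with colour factor $u_i$, and the Jacobi identity reads $u_1+u_2+u_3=0$. Since $f$ is even in the momenta, the right half has colour factor $u_j$, up to a common sign which we absorb in the kinematic factor.

Let $h_{ij}$ be the contraction of $u_i$ with $u_j$ over the $U(N)$ indices of the cut lines. It is a $U(N)$-invariant bilinear form in the two external indices, and all such forms are symmetric. Hence $h_{ij}=h_{ji}$ and $\sum_jh_{ij}=0$.

Let $I_{ij}$ be the kinematic factor, multiplied by two when $i=j$. Both topologies have symmetry factor $\frac12$. After relabelling the lines, their total is

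$$\frac1{12}\sum_{i,j}h_{ij}I_{ij}\ \longrightarrow\ \frac14\,h_{12}\,\tilde I,\qquad\tilde I=I_{12}+I_{21}-I_{11}-I_{22}.\tag{12}$$

The denominators of $\tilde I$ involve only $q_1,q_2,q_3,p-q_1,p-q_2$, which are the five lines of the graph with colour factor $h_{12}$. For $N=1$, $h_{12}$ vanishes if any of them has zero spatial momentum, as (5) requires.

We now show that $\tilde I$ vanishes for legs $AA$ at $p=\mu=0$. Give the three lines backgrounds $\eta_i$ with $\sum\eta_i=0$, so that $\sum K_i=0$. The cubic vertex is

$$Y(\epsilon_1,\epsilon_2,\epsilon_3)=(\epsilon_1\cdot\epsilon_2)\,(K_1-K_2)\cdot\epsilon_3+\text{cyclic}.$$

Up to normalization, the kinematic factor of the graph with no legs is

$$\begin{aligned}\mathcal V={}&-Y\cdot(G_1\otimes G_2\otimes G_3)\cdot Y\\&+\sum_{\rm cyclic}\Big[{\rm tr}\,G_1\,{\rm tr}\,G_2-{\rm tr}\,G_1G_2-2\,n_1G_3n_2-2(D-2)\frac{2K_1G_3K_2-K_1\cdot K_2\,{\rm tr}\,G_3}{K_1^2K_2^2}\Big].\end{aligned}\tag{13}$$

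The terms come respectively from three gauge lines, a $\chi$ line (the two trace terms), a ghost loop and a spinor loop.

By (10), on each line there is a vector $v$ such that

$$G=\frac1{K^2}+Kv^T+vK^T,\qquad n=\frac K{K^2}-Tv.$$

We treat the three $v_i$ as independent variables. For arbitrary $v$ we have

$$n\cdot K=1,\qquad TG=1-nK^T,\qquad n+GK-K\,{\rm tr}\,G=(2-D')\frac K{K^2},\tag{14}$$

and the vertex obeys $Y(\epsilon_1,\epsilon_2,K_3)=\epsilon_1(T_2-T_1)\epsilon_2$ and its cyclic images.

At $v_i=0$, use $Y\cdot Y=3(D'-1)\sum K_i^2$ and $\sum_{i<j}K_i\cdot K_j=-\frac12\sum K_i^2$. Then $\mathcal V$ equals $\sum_{i<j}(K_i^2K_j^2)^{-1}$ times

$$-3(D'-1)+D'(D'-1)+1-(D-2)(D'-2)=\hat D\,(D'-2).$$

For general $v_1,v_2$, the function $\mathcal V$ is affine in $v=v_3$. Put $E_i=(K_1-K_2)\cdot({\rm tr}\,G_i-G_i)v$. Using the vertex identity twice, together with (14), half of the term linear in $v$ is the sum of

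$$\begin{aligned}\text{gauge:}\quad&E_2-E_1-(n_2G_1+n_1G_2)T_3v+(1-n_1\cdot K_2)\,n_2\cdot v+(1-n_2\cdot K_1)\,n_1\cdot v,\\ \chi:\quad&\textstyle\sum_{i=1,2}K_3\cdot({\rm tr}\,G_i-G_i)v,\\ \text{ghost:}\quad&(n_2G_1+n_1G_2)T_3v+(1+n_1\cdot K_2)\,n_2\cdot v+(1+n_2\cdot K_1)\,n_1\cdot v,\\ \text{spinor:}\quad&\textstyle2(D-2)\sum_{i=1,2}v\cdot K_i/K_i^2.\end{aligned}$$

The first three lines add up to $2\sum_{i=1,2}v\cdot(n_i+G_iK_i-K_i\,{\rm tr}\,G_i)$, which by (14) is independent of $v_1$ and $v_2$. By symmetry among the lines,

$$\mathcal V=\hat D\,\Big[(D'-2)\sum_{i<j}\frac1{K_i^2K_j^2}-4\sum_{i\ne j}\frac{v_i\cdot K_j}{K_j^2}\Big]=0.\tag{15}$$

Take $(\eta_1,\eta_2,\eta_3)=(\eta,-\eta,0)$. The term of order $\eta^2$ in $\mathcal V$ is proportional to $\tilde I$ at $p=\mu=0$, with both polarizations equal to $\eta$. Moreover $\tilde I$ is symmetric in its polarizations there. Exchanging them exchanges $I_{12}$ with $I_{21}$. In $I_{ii}$, reflection of the graph shows that the exchange is equivalent to $q\to-q$, under which $I_{ii}$ is even, being homogeneous of degree $-6$. So $\tilde I$ vanishes for all polarizations. Consequently $\deg_W\tilde I\le-7$ whenever $p$ is constant along $W$ and all three $q_i$ vary.

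It remains to check that these cancellations can be made simultaneously in an arbitrary graph. Distinct blocks in a connected graph with external legs have no common vertex. For suppose they had one. Neither contains the other, so each contains a leg of the other. Having no bridges, each then contains both legs of the other. Their union would have no legs, which is impossible.

We may therefore apply (12) to all blocks independently. This writes $\mathcal G_L$ as a finite sum of expressions (5), in which $h$ is the colour factor of a graph and each block of that graph carries $\tilde I$.

Fix $W\neq0$. Call a block *hard* if its $p$ is constant along $W$ and its three $q_i$ all vary. Keep $\tilde I$ intact in the hard blocks, and expand it into its four terms in all other blocks. Each resulting term belongs to a graph with the same loop variables, so we can apply (9) to it.

A component with two loops and two legs is now exactly a hard block. It has $\Omega\le-7+6$ if its legs are $AA$, and $\Omega\le-1$ by (9) otherwise. Bubbles and triangles have $\Omega\le-1$, because their cancellations used only the sum over species within one graph. All remaining components have $\Omega\le-1$ by (9). There is at least one component, so (8) holds.

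With $s=0$, condition (6) now holds for ${\rm Re}\,d<3+1/L$. The colour factors are bounded uniformly in $\theta$, so this proves holomorphy, absolute convergence at $d=3$, and the first bound in (4). For the second bound, note that

$$|f_\theta(\vec k,\vec l)-f_{\theta'}(\vec k,\vec l)|\le C\min\big(1,|\theta-\theta'|\,|\vec k|\,|\vec l|\big)\le C\,|\theta-\theta'|^\alpha|\vec k|^\alpha|\vec l|^\alpha.$$

Changing one vertex at a time gives $|h_\theta-h_{\theta'}|\le C|\theta-\theta'|^\alpha(1+|p|)^{2\alpha}(1+|\vec\ell|)^{2\alpha}$. We then apply (6) at $d=3$ with $s=2\alpha<1$.

Finally, take $\mu=0$. The Slavnov–Taylor identities state that the BRST variation of a product of fields has zero expectation value. At each order they are finite linear relations among the $\mathcal G_L$. Their diagrammatic derivation [4] uses the Jacobi identity, relabellings of loop momenta, cancellations of propagators against kinetic operators, and the vanishing of loops with no denominators. All of these steps are valid for sufficiently negative ${\rm Re}\,d$, and the identities continue analytically to $d=3$. This completes the proof.

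We can now say what has become of the sum (1). It belongs to the part of the bubble that is cancelled by (11). A milder trace of the arithmetic of $\theta$ does survive. For $N=1$ and $\mu=0$, the one-loop ghost propagator is a nonzero constant times $\Phi/p^2$, where

$$\Phi(\theta;p)=\sum_{\vec k\ne0,\vec p}\int d\omega\,\frac{\sin^2(\pi\theta\,\vec k\wedge\vec p)}{k^2(p-k)^2}.\tag{16}$$

Let $\theta=a/b+x$, and fix a nonzero $\vec p\in b\,\mathbb Z^2$. Then $\Phi=0$ at $x=0$. For small $x\ne0$, at least a constant times $x^{-2}$ lattice points satisfy $|\vec k|\le C/|x|$ and $\frac14\le|x\,\vec k\wedge\vec p|\le\frac34$. Each contributes at least a constant times $|x|^3$, and no term is negative. Hence $\Phi\ge{\rm const}\,|x|$. At every rational $\theta$ some correlation function is therefore not differentiable, and no exponent above $1$ is possible in (4).

&nbsp;

One setting in which continuity in $\theta$ matters is the approximation of the noncommutative theory by ordinary ones. For $\theta=a/b$ in lowest terms, the $N=1$ theory has the same Feynman rules as a $U(b)$ theory with 't Hooft flux, at the same 't Hooft coupling, on a torus whose periods are $b$ times smaller [8,9]. Guralnik and Troost [10] and Alvarez-Gaumé and Barbón [9] studied the hypothesis that such theories converge to the noncommutative one as $a/b\to\theta$. Paniak and Szabo [11] established smoothness of the partition function in two-dimensional Yang–Mills theory. In $2+1$ dimensions without supersymmetry, the analysis of [12] finds that the limit avoids tachyonic instabilities only for a set of $\theta$ of measure zero.

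For the correlation functions considered here, (4) proves the hypothesis at every order, for every $\theta$ and every approximating sequence. Along the continued-fraction convergents of an irrational $\theta$, the error is $O(b^{-1+\varepsilon})$ for any $\varepsilon>0$. Rational limits are included. In particular the sequence $1/b\to0$, singled out in [9] as the most radical case, converges order by order to the free abelian theory.

The theory (2) was proposed as a definition of Matrix theory in a three-form background by Connes, Douglas and Schwarz [13], and its decoupling limit was analysed by Seiberg and Witten [14]. One-loop renormalization on the torus was studied by Sheikh-Jabbari [15] and by Krajewski and Wulkenhaar [16]. The latter also discussed higher orders, and observed both that bounded structure constants preserve convergence by power counting and that the $N=1$ zero mode decouples. Later work on the torus at irrational $\theta$ [17,18] imposed a Diophantine condition, and [18] found unbounded variation with $\theta$ in scalar theory.

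In infinite volume, the one-loop cancellation of power-like UV/IR mixing by supersymmetry goes back to [19], and its relation to the potential between D-branes to [20]. A two-loop study in a matrix formulation appears in [21]. In three dimensions, Ferrari et al. [22] found one-loop finiteness and argued that nonintegrable infrared singularities are absent at all orders. Finiteness of the four-dimensional $\mathcal N=4$ theory was argued in [23].

The closest earlier result is that of Hanada and Shimada [24], from whom we take the strategy of deducing continuity in $\theta$ from absolute convergence. They treat the $\mathcal N=4$ theory on $\mathbb R^4$ to all orders in light-cone superspace. They assume an infrared cutoff, and they note a subtlety in applying Weinberg's theorem in that gauge. The present argument applies on the torus, needs only two supercharges, needs no infrared cutoff for $N=1$, and gives a modulus of continuity. Of its other ingredients, the separation of colour from kinematics on cubic graphs is familiar from scattering amplitudes [25]. The $v_i=0$ case of (15) is the known cancellation in the two-loop vacuum energy [26], and its independence of the $v_i$ is an integrand form of the gauge independence studied by Nielsen [27].

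Nonlocality thus does not obstruct the perturbative definition of the Douglas–Hull theory, whatever the value of $B$. The result has definite limits. It concerns each order separately and says nothing about summing the series. For $N>1$ we have not removed $\mu$, which would require treating the matrix quantum mechanics of the zero modes. We have not proved the supersymmetry Ward identities or treated Wilson line operators. The best Hölder exponent valid at all orders lies between $1/2$ and $1$, and its value remains open.
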